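# On the linearization of a family of diffusion equations by transformations of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a system $u_t-\Delta u=f(t,x,u,\nabla u)$ can be related to a linear evolution system by a differential substitution or a Bäcklund transformation. No bound is put on the order of the transformation, or on the size and order of the linear system. In two or more space dimensions this is possible if and only if a point transformation already linearizes the system. For one equation in one space dimension, the only further case is the forced Burgers equation. For autonomous equations the criteria are given as explicit invariant conditions on $f$.

*PACS:* 02.30.Jr; 02.30.Ik

*Keywords:* Nonlinear diffusion equations, linearization, differential substitutions, Bäcklund transformations, differential invariants.

## 1 Introduction

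Torrisi and Tracinà [1] computed the second order differential invariants of the family $u_t-u_{xx}=f(u,u_x)$. They proved that an equivalence transformation takes such an equation to the heat equation exactly when $f=h(u)u_x^2+h_0u_x$. Wider one-dimensional families were treated in [2, 3], and the whole algebra of invariants was described, in the regular case, in [4]. These works concern point transformations, so they do not detect the Cole–Hopf substitution. A negative answer from their tests leaves open whether a transformation of higher order could succeed.

We study this question for the systems
$$u_t-\Delta u=f(t,x,u,p),\qquad x\in\mathbb R^n,\quad u\in\mathbb R^s,\quad p_i=u_{x_i},\tag{1.1}$$
with $f$ smooth on an open set $G$. The target may be any linear evolution system
$$v_t=Lv+\ell(t,x),\qquad v\in\mathbb R^m,\quad L=\sum_\alpha L_\alpha(t,x)\,\partial_x^\alpha,\tag{1.2}$$
of any size and finite order, parabolic or not. The two systems may be linked by differential relations of any order, which need not be solvable for either $u$ or $v$.

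Our main result, Theorem 1, is that for $n\ge2$ and every $s$ this freedom gains nothing over the changes $\tilde u=U(t,x,u)$. We know of no earlier result of this kind. Theorem 2 settles the case $n=s=1$. The equations found there are familiar from the classifications [6, 7, 10], which start from different hypotheses. What we add in that case is that no correspondence with any system (1.2) can produce another equation.

Section 2 defines the admissible transformations. Section 3 derives obstructions that do not depend on their order. Section 4 contains the two theorems, their invariant forms and some examples. Section 5 states what remains open.

## 2 Differential correspondences

We describe a transformation by an auxiliary system whose solutions produce both $u$ and $v$. Let $w_1,w_2,\dots$ be the parametric derivatives of that system, centred at a point. We only use Taylor expansions, so smooth data are replaced by their Taylor series.

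Let $R$ be the ring of formal power series in $t-t_0$, $x-x_0$ and the $w_j$, each series involving finitely many $w_j$. It carries commuting total derivatives
$$D_t=\partial_t+\sum_jW_{0j}\,\partial_{w_j},\qquad D_i=\partial_{x_i}+\sum_jW_{ij}\,\partial_{w_j},\qquad W_{ij}\in R .\tag{2.1}$$
Let $K$ be its field of fractions, and $\Omega$ the $K$-space with basis $dw_j$. Put $dg=\sum_j g_{w_j}dw_j$. Total derivatives act on $\Omega$ by the Leibniz rule and commute with $d$. The notation $D^\alpha$ refers to spatial derivatives only.

**Definition.** A *correspondence* between (1.1) and (1.2) at $z\in G$ consists of such a ring and of elements $u^a,v^b\in R$ with the following properties.

- **(C1)** $u$ satisfies (1.1), $v$ satisfies (1.2), and $(t,x,u,D_iu)$ equals $z$ at the origin.
- **(C2)** The forms $dD^\alpha u^a$ are linearly independent at the origin, and so are the forms $dD^\alpha v^b$.
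- **(C3)** For each fixed $a$, the forms $dD^\alpha u^a$ together with all the $dD^\beta v^b$ are linearly dependent over $K$.
- **(C4)** $\Omega$ is spanned by the spatial derivatives of finitely many forms.

We call (1.1) *linearizable on $G$* if, at every point of a dense subset of $G$, it has a correspondence with some system (1.2).

Condition (C2) says that no constraint is imposed on $u$ alone or on $v$ alone. Condition (C3) holds when each $u^a$ is tied to $v$ by at least one nontrivial differential relation. Condition (C4) holds when the auxiliary system has finitely many unknowns and is solved for their time derivatives. Since $G$ may be shrunk, local transformations are included.

Subject to (C2), the definition covers:

- substitutions $u=\phi(t,x,v,\nabla v,\dots)$, where the $w_j$ are the jets of $v$;
- substitutions $v=\psi(t,x,u,\nabla u,\dots)$ with $m=s$, where the $w_j$ are the jets of $u$;
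- Bäcklund transformations, where the auxiliary system is the joint system for $(u,v)$.

A change $\bar t=T(t)$, $\bar x=X(t,x)$ preserves the form (1.2). Hence the equivalence transformations of [1] are covered too.

Let $\mathcal D=K[D_1,\dots,D_n]$. This Noetherian domain has a skew field of fractions $\mathcal Q$, and finitely many fractions have a common left denominator [12]. The order and the principal symbol $\sigma$ extend multiplicatively to $\mathcal Q$. Symbols are homogeneous rational functions of $\xi=(\xi_1,\dots,\xi_n)$ over $K$. Applying $D_t$ to coefficients defines a derivation $P\mapsto P_t$ of $\mathcal Q$ which does not raise the order.

Put $M=\mathcal Q\otimes_{\mathcal D}\Omega$, with $D_t(Pe)=P_te+PD_te$. The kernel of $\Omega\to M$ consists of the forms annihilated by a nonzero operator. The columns $\omega=du$ and $\theta=dv$ satisfy
$$D_t\omega=F\omega,\qquad F=\Delta+\sum_if_{p_i}D_i+f_u,\qquad D_t\theta=L\theta .\tag{2.2}$$
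By (C2), their components are $\mathcal Q$-bases of subspaces $M_u$ and $M_v$ of $M$. We write $\Omega_u$ for the free $\mathcal D$-module generated by the $\omega^a$.

Condition (C3) is equivalent to $M_u\subset M_v$. Equivalently, in $\Omega$,
$$A\omega=B\theta\tag{2.3}$$
for a nonzero scalar $A\in\mathcal D$ and a matrix $B$ over $\mathcal D$. For $v=\psi$ with $m=s$, this follows from $M_v\subset M_u$ by counting dimensions. An invertible change $\tilde u=U(t,x,u)$ leaves $M_u$ unchanged and takes correspondences to correspondences.

## 3 Search for obstructions

Throughout this section a correspondence is fixed.

### 3.1 Reduction of the linear system

Nothing is known about $L$, so we first isolate the part of (1.2) that matters. The use of independent copies for this purpose is borrowed from model theory (Morley sequences).

Adjoin $m+1$ copies $w^{(1)},\dots,w^{(m+1)}$ of the variables $w$. Let the total derivatives act on each copy by (2.1), and enlarge $K$, $\Omega$, $\mathcal D$, $\mathcal Q$ and $M$ by extension of scalars. The differential $d$ still acts on $w$ only. Thus $dK_0=0$, where $K_0$ is the subfield of elements not involving $w$. This subfield is closed under total derivatives. A superscript $(l)$ on an operator means that $w$ is replaced by $w^{(l)}$ in its coefficients.

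**Lemma 1.** *There are columns $\omega^{(1)},\dots,\omega^{(r)}$ with entries in $M$ such that:*

1. *$D_t\omega^{(l)}=F^{(l)}\omega^{(l)}$;*
2. *the $\mathcal Q$-span $N$ of their entries contains $M_u$;*
3. *$N$ is spanned by the entries of $dy$, where $y=B_0v$ and $B_0$ is a matrix differential operator with coefficients in $K_0$.*

*If $s=1$, there are an index $l$ and a nonzero $P\in\mathcal Q$ with*
$$P_t+PF^{(l)}=FP.\tag{3.1}$$

*Proof.* Let $\Phi=A^{-1}B$, so that $\omega=\Phi\theta$. By (2.2), $\Phi_t+\Phi L=F\Phi$. Since $L$ does not involve $w$, also $\Phi^{(l)}_t+\Phi^{(l)}L=F^{(l)}\Phi^{(l)}$. Hence $\omega^{(l)}=\Phi^{(l)}\theta$ satisfies the first assertion.

Let $V_r\subset\mathcal Q^m$ be the left span of the rows of $\Phi^{(1)},\dots,\Phi^{(r)}$, with $V_0=0$. Take the least $r\le m$ with $V_{r+1}=V_r$. The interchange of $w$ and $w^{(r+1)}$ is an automorphism of $\mathcal Q$. It fixes $\Phi^{(1)},\dots,\Phi^{(r)}$ and sends $\Phi^{(r+1)}$ to $\Phi$. So the rows of $\Phi$ lie in $V_r$, which is the second assertion. For the third, let $B_0$ consist of the rows of $B^{(1)},\dots,B^{(r)}$.

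If $s=1$, the $\omega^{(l)}$ are independent, by the minimality of $r$. Write $\omega=\sum P_l\omega^{(l)}$ and compare coefficients in $D_t\omega=F\omega$. Any nonzero $P_l$ satisfies (3.1). $\Box$

### 3.2 Obstructions in several space dimensions

The product of the heat modes $e^{\xi\cdot x+|\xi|^2t}$ and $e^{\eta\cdot x+|\eta|^2t}$ is a heat mode exactly when $\xi\cdot\eta=0$. The idea that an interaction must vanish on such a resonance set is familiar from the work of Zakharov and Schulman on conservation laws [11]. We prove a version of it for correspondences.

Call a finite family $e_j$, in $M$ or in a $D_t$-stable subquotient of $M$, a *heat family* if
$$D_te_j=\Delta e_j+\sum_lP_{jl}e_l,\qquad P_{jl}\in\mathcal Q,\quad \operatorname{ord}P_{jl}\le1 .$$
Suppose such a family satisfies a nontrivial linear relation. Solve the relation for a member whose coefficient has maximal order. That member becomes a combination of the others with coefficients of order at most zero, so the others still form a heat family. Hence the span of a heat family has a heat basis. In particular $M_u$, $N$ and $N/M_u$ have heat bases. For $M_u$ we use the $\omega^a$.

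Let $N_1$ and $N_2$ have heat bases, and filter each by the maximal order of the coefficients. Give $N_1\otimes_KN_2$ the product filtration, and let total derivatives act on it by the Leibniz rule. Every tensor lies in a product of finite-dimensional $K$-subspaces, on which the filtrations split. So the associated graded space is the tensor product of the two graded spaces.

A nonzero tensor, or column of tensors, therefore has a nonzero principal symbol. This is an array of rational functions of $(\xi,\eta)$ with denominators of the form $a(\xi)b(\eta)$. On symbols,
$$P\in\mathcal D\ \text{ acts as }\ \sigma(P)(\xi+\eta),\qquad D_t\ \text{ acts as }\ |\xi|^2+|\eta|^2 .\tag{3.2}$$

Let $f''=\sum_{q,q'}f_{qq'}\,dq\otimes dq'$, where $q$ and $q'$ run over the variables $u^b,p^b_i$. This is a column with entries in $\Omega_u\otimes\Omega_u$. Such columns have polynomial symbols.

**Lemma 2.** *Let $n\ge2$, and let $Z$ be any column of $s$ elements of $\Omega_u\otimes\Omega_u$. Then*
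$$f''_Z=f''+(D_t-F)Z$$
*is zero or has symbol divisible by $\xi\cdot\eta$. In particular, it is zero if its order is at most one.*

*Proof.* *Step 1: second variations.* Add basis vectors $\epsilon_j$ to the space $\Omega\otimes\Omega$, and set
$$d_2g=\sum_jg_{w_j}\epsilon_j+\sum_{j,l}g_{w_jw_l}\,dw_j\otimes dw_l .$$
For each total derivative $D$, define $D\epsilon_j=d_2(Dw_j)$. The chain rule gives $Dd_2g=d_2Dg$ for all $g\in K$, and $d_2$ is $K_0$-linear. Applying $d_2$ to (1.1) and (1.2) gives
$$(D_t-F)\,d_2u=f'',\qquad (D_t-L)\,d_2v=0 .\tag{3.3}$$

By Lemma 1, after clearing denominators and annihilating torsion, we have $A\omega=C\,dy$ in $\Omega$. Here $A\in\mathcal D$ is a new nonzero scalar and $C$ is a matrix over $\mathcal D$. Put $B=CB_0$, so that (2.3) holds again, and define
$$S=A\,d_2u-C\,d_2y=A\,d_2u-B\,d_2v .$$
Each entry of $S$ has the form $\sum a_l\,d_2g_l$, where the $g_l$ are spatial derivatives of $u$ and $y$, and $\sum a_l\,dg_l=0$. Its $\epsilon$-components therefore vanish, and it is a symmetric tensor. Differentiating the identities $\sum_l a_l\,\partial g_l/\partial w_j=0$ shows that it equals $-\sum da_l\otimes dg_l$. Its image in $M\otimes M$ thus lies in $M\otimes N$, and by symmetry in $N\otimes N$.

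*Step 2: an equation for $S$.* Let $A_1=A_t+AF$ and $B_1=B_t+BL$. From (2.3) and (3.3),
$$A_1\omega=B_1\theta,\qquad D_tS=A_1d_2u-B_1d_2v+Af''.$$
Choose a nonzero scalar $P\in\mathcal D$ such that $P'=PA_1A^{-1}$ has entries in $\mathcal D$. Then $PB_1\theta=P'A\omega=P'B\theta$, so $PB_1=P'B$ by (C2). With $\mathcal R=PD_t-P'$ we obtain $\mathcal RS=PAf''$. Direct substitution gives $\mathcal R(AZ)=PA(D_t-F)Z$. Hence
$$\mathcal R(S+AZ)=PA\,f''_Z .\tag{3.4}$$

The matrix $P'-P\Delta$ has order at most $\operatorname{ord}P+1$. By (3.2), every nonzero column $\Xi$ with entries in a space $N_1\otimes N_2$ as above satisfies
$$\sigma(\mathcal R\Xi)=-2(\xi\cdot\eta)\;\sigma(P)(\xi+\eta)\;\sigma(\Xi).\tag{3.5}$$
In particular $\mathcal R$ is injective on such columns.

*Step 3: divisibility.* Project $\mathcal RS=PAf''$ to $(N/M_u)\otimes N$. The right side becomes zero, so the projection of $S$ is zero. By symmetry, the entries of $S$ lie in $M_u\otimes M_u$. If $f''_Z\ne0$, then (3.4) and (3.5) in this space give
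$$-2(\xi\cdot\eta)\,\sigma(S+AZ)=\sigma(A)(\xi+\eta)\,\sigma(f''_Z).$$
Multiply by a common denominator $a(\xi)b(\eta)$. The quadratic form $\xi\cdot\eta$ has rank $2n\ge4$, so it is irreducible in $K[\xi,\eta]$. It divides none of $a(\xi)$, $b(\eta)$, $\sigma(A)(\xi+\eta)$, as one sees by setting $\eta=0$ or $\xi=0$. It therefore divides $\sigma(f''_Z)$. $\Box$

### 3.3 Obstructions in one space dimension

Now let $n=s=1$, and write $D=D_1$ and $u_r=D^ru$. The product $\xi\eta$ is reducible, and another argument is needed. We use two standard computations of the symmetry approach [6, 7, 9]: the order count for cosymmetries and the first canonical densities. A finiteness argument makes them applicable to an arbitrary correspondence.

By (C2), the ring $R_u$ of series in $t,x$ and finitely many $u_r$ embeds in $R$. We compute in $M$, where $D$ is injective. Let $\bar\Omega$ be the image of $\Omega$ in $M$, and let $\equiv$ denote congruence modulo $D\bar\Omega$. Put
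$$\Lambda=\{\lambda\in R_u:\ \lambda\omega\equiv0\}.$$
Integration by parts gives $d\rho\equiv(\delta\rho/\delta u)\,\omega$ for $\rho\in R_u$.

**Lemma 3.** *The set $\Lambda$ is stable under the map*
$$T\lambda=D_t\lambda+D^2\lambda-D(f_p\lambda)+f_u\lambda .$$
*Every $\lambda\in\Lambda$ depends only on $t,x,u$ and satisfies $2\lambda_u=f_{pp}\lambda$.*

*Proof.* Stability follows from $D_t(\lambda\omega)\equiv(T\lambda)\omega$.

For $\lambda\in\Lambda$, write $\lambda\omega=D\beta_\lambda$ with $\beta_\lambda\in\bar\Omega$. The classes of the $\beta_\lambda$ in $\bar\Omega/\Omega_u$ are annihilated by $D$, so the $K$-span of any set of them is a $\mathcal D$-submodule. By (C4) the module $\bar\Omega/\Omega_u$ is Noetherian. Hence finitely many of these classes, belonging to $\lambda_1,\dots,\lambda_q$, form a $K$-basis of the span of all of them.

For any $\lambda\in\Lambda$ we thus have $\beta_\lambda=\sum c_i\beta_{\lambda_i}+E\omega$, with $c_i\in K$ and $E\in\mathcal D$. Applying $D$ modulo $\Omega_u$ gives $Dc_i=0$. Applying $D$ in $M$ then gives the operator identity $\lambda-\sum c_i\lambda_i=D\circ E$. Comparing orders, $E=0$ and $\lambda=\sum c_i\lambda_i$. Moreover $D\,dc_i=0$, so $dc_i=0$ in $M$ and $d\lambda=\sum c_i\,d\lambda_i$. The differential orders of the elements of $\Lambda$ are therefore bounded.

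If $\lambda\in\Lambda$ had order $r\ge1$, then $\partial(T\lambda)/\partial u_{r+2}=2\lambda_{u_r}\neq0$. Iterating $T$ would contradict the bound. So all elements of $\Lambda$ depend only on $t,x,u$. In particular $0=\partial(T\lambda)/\partial u_2=2\lambda_u-f_{pp}\lambda$. $\Box$

**Lemma 4.** *There is $\beta\in\bar\Omega$ with*
$$D\beta=-\tfrac12\,df_p,\qquad D_t\beta\equiv d\bigl(f_u-\tfrac14f_p^2\bigr).\tag{3.6}$$

*Proof.* In (3.1) write $F=D^2+aD+b$ and $F^{(l)}=D^2+a_0D+b_0$. Here $a=f_p$, $b=f_u$ and $a_0,b_0\in K_0$. Expand $P$ as a pseudodifferential series,
$$P=g\,(D^\nu+g_1D^{\nu-1}+\cdots),\qquad g\ne0,$$
and put $\kappa=Dg/g$. The coefficients of $D^{\nu+1}$ and $D^\nu$ in (3.1) give
$$2\kappa=a_0-a,\qquad \frac{D_tg}{g}=D(\kappa+2g_1-\nu a_0)+\kappa^2+a\kappa+b-b_0 .$$
By the first equation, $\kappa^2+a\kappa=(a_0^2-a^2)/4$. Apply $d$ to both equations and take $\beta=dg/g$. $\Box$

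## 4 Linearizable equations and applications

The criterion of Kumei and Bluman [5] decides whether an invertible point or contact linearization exists. Noninvertible transformations in one space dimension have been approached through symmetries. Svinolupov [6] classified second order evolution equations with higher symmetries, and Svinolupov and Sokolov [7] allowed weakly nonlocal ones. The equations in their lists are related to linear equations by substitutions [8, 9]. Rybnikov [10] obtained the linear and Burgers families by requiring a Bäcklund transformation of a special type. Here neither symmetries nor a form of the transformation are assumed.

We shall repeatedly use one observation. If an identity among the derivatives of $f$ holds in $R$ for every correspondence, then for a linearizable system it holds on a dense subset of $G$, and so on all of $G$.

**Theorem 1.** *Let $n\ge2$ and $s\ge1$. System (1.1) is linearizable on $G$ if and only if, near every point of $G$, an invertible change $\tilde u=U(t,x,u)$ turns it into a linear system.*

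*Proof.* Such a change is itself a correspondence, so the condition is sufficient.

For necessity, first take $Z=0$ in Lemma 2. The part of degree two of the symbol of $f''$ has entries $\sum_{i,j}f^a_{p^b_ip^c_j}\xi_i\eta_j$. Divisibility by $\xi\cdot\eta$ means
$$f^a_{p^b_ip^c_j}=2\Gamma^a_{bc}\,\delta_{ij},$$
and $\Gamma$ is symmetric in $b,c$. Given $l$, choose $i\ne l$. Then $2\,\partial\Gamma^a_{bc}/\partial p^e_l=f^a_{p^b_ip^c_ip^e_l}=0$. Locally, therefore,
$$f=\sum_i\Gamma(p_i,p_i)+\sum_ib_ip_i+c,\tag{4.1}$$
where the symmetric bilinear map $\Gamma$, the matrices $b_i$ and the vector $c$ depend on $t,x,u$.

Let $X$ and $Y$ stand for $\omega$ in the first and second tensor factors, and put $X_i=D_iX$, $Y_i=D_iY$. Take $Z=\Gamma(X,Y)$. The terms of order two in $f''$ and in $(D_t-F)Z$ are $2\sum\Gamma(X_i,Y_i)$ and $-2\sum\Gamma(X_i,Y_i)$. They cancel, so $f''_Z=0$ by Lemma 2.

Write $\partial_Y$ for the derivative with respect to $u$ in the direction $Y$. The terms of $f''_Z$ that contain $X_i$ and an undifferentiated $Y$ are
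$$2(\partial_Y\Gamma)(p_i,X_i)+(\partial_Yb_i)X_i+\Gamma(f_{p_i}X_i,Y)-2(D_i\Gamma)(X_i,Y)-f_{p_i}\Gamma(X_i,Y),$$
where $f_{p_i}=2\Gamma(p_i,\cdot)+b_i$. This expression is affine in $p$. Its linear part is $2\,\mathrm{Riem}(Y,p_i)X_i$, where
$$\mathrm{Riem}(Y,W)X=(\partial_Y\Gamma)(W,X)-(\partial_W\Gamma)(Y,X)+\Gamma(Y,\Gamma(W,X))-\Gamma(W,\Gamma(Y,X)).$$
Thus for each fixed $(t,x)$ the torsion-free connection $\Gamma$ is flat.

By the Frobenius theorem with parameters, the system
$$U_{u^bu^c}=\sum_a\Gamma^a_{bc}\,U_{u^a}\tag{4.2}$$
has a local smooth solution $U(t,x,u)\in\mathbb R^s$ with $U_u$ invertible. The system for $\tilde u=U$ is again linearizable and of the form (4.1), now with $\Gamma=0$. Its tensor $\tilde f''$ has order at most one, so it vanishes by Lemma 2. Hence $\tilde f$ is affine in $(\tilde u,\tilde p)$. $\Box$

**Corollary 1.** *For $n\ge2$, a system with $f=f(u,p)$ is linearizable if and only if $f$ locally has the form (4.1) and*
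$$\mathrm{Riem}=0,\qquad\nabla^\Gamma b_i=0,\qquad\nabla^\Gamma\nabla^\Gamma c=0,$$
*where $\nabla^\Gamma$ is the covariant derivative of $\Gamma$.*

*Proof.* Here $U$ in (4.2) can be taken independent of $t$ and $x$. Under such changes $\Gamma$ transforms as a connection, the $b_i$ as tensors of type $(1,1)$, and $c$ as a vector field. In coordinates with $\Gamma=0$, the last two conditions say that the $b_i$ are constant and $c$ is affine. $\Box$

**Example 1.** Let $n\ge2$.

(a) The deterministic coupled KPZ system is $u_t-\Delta u=\sum_i\Gamma(u_{x_i},u_{x_i})$ with constant $\Gamma$. For the commutative product $XY=\Gamma(X,Y)$ we have $\mathrm{Riem}(Y,W)X=Y(XW)-(YX)W$. So the system is linearizable exactly when this product is associative. A sufficient condition for a Cole–Hopf transform, in one dimension, is recorded in [13].

(b) The harmonic map heat flow from $\mathbb R^n$ into a Riemannian manifold is linearizable exactly when the target is flat.

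(c) The vector Burgers system $u_t-\Delta u=2(u\cdot\nabla)u$ has $\Gamma=0$ and nonconstant $b_i$, so it is not linearizable. The substitution $u=\nabla\log v$ reaches only irrotational fields and violates (C2).

**Theorem 2.** *Let $n=s=1$. Equation (1.1) is linearizable on $G$ if and only if, near every point of an open dense subset of $G$, an invertible change $\tilde u=U(t,x,u)$ turns it into a linear equation or into*
$$u_t-u_{xx}=2uu_x+c(t,x).\tag{4.3}$$

*Proof.* By (3.6), $df_p\equiv0$, so
$$\delta f_p/\delta u=f_{pu}-Df_{pp}\in\Lambda .$$
By Lemma 3 this expression does not involve $u_2$. Hence $f_{ppp}=0$. A change with $U_{uu}=\frac12f_{pp}U_u$ now reduces $f$ to $a(t,x,u)\,p+c(t,x,u)$.

In this form Lemma 3 says that every $\lambda\in\Lambda$ depends only on $t$ and $x$. The same is then true of
$$T\lambda=\lambda_t+\lambda_{xx}-a\lambda_x+(c_u-a_x)\lambda .\tag{4.4}$$
Since $a_u=\delta f_p/\delta u\in\Lambda$, we have $a_{uu}=0$. The points near which $a_u$ is either identically zero or nowhere zero form an open dense set. We treat the two cases in turn.

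*Case $a_u=0$.* Here $D\beta=0$, so $\beta=0$. The second relation in (3.6) gives $c_{uu}\in\Lambda$. Taking $\lambda=c_{uu}$ in (4.4), we get $0=(T\lambda)_u=c_{uu}^2$. The equation is linear.

*Case $a_u\ne0$.* The change $\tilde u=a/2-a_{ux}/a_u$ is affine in $u$ and reduces the equation to one with $a=2u$. Then $1\in\Lambda$, and so $\mu=T1=c_u\in\Lambda$. Thus $\mu=\mu(t,x)$, and $0=(T\mu)_u=-2\mu_x$.

It remains to prove $\mu=0$. We have
$$D\beta=-\omega,\qquad D_t\omega=D(D\omega+2u\omega)+\mu\omega .$$
Since $D$ is injective and $D\mu=0$, these give
$$D_t\beta=-D\omega-2u\omega+\mu\beta .$$
On the other hand, (3.6) gives $D_t\beta\equiv d(2u_1+\mu-u^2)\equiv-2u\omega$. Hence $\mu\beta\equiv0$.

If $\mu\ne0$ in $K$, then $\beta=D\beta'$ for some $\beta'\in\bar\Omega$, and
$$x\omega=-xD^2\beta'=-D(xD\beta'-\beta').$$
So $x\in\Lambda$. But $Tx=-2u+\mu x$ depends on $u$, a contradiction. Therefore $c_u=0$, and the equation is (4.3).

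Conversely, $u=v_x/v$ is a correspondence between (4.3) and $v_t=v_{xx}+V(t,x)v$, where $V_x=c$. $\Box$

We now return to the family of [1]. Put
$$I=4f_u-2pf_{up}+(2f-2pf_p+p^2f_{pp})f_{pp},$$
so that $p^2I$ is the numerator of the invariant $\lambda_2$ of that paper.

**Corollary 2.** *Let $n=s=1$, and let $f(u,p)$ be smooth on a rectangle. The following are equivalent.*

1. *The equation $u_t-u_{xx}=f(u,u_x)$ is linearizable.*
2. *There are constants $k_0,\dots,k_3$ with $k_1k_3=0$, and a function $H(u)$ with $H'\neq0$, such that*
$$f=\frac{H''}{H'}\,p^2+(k_1H+k_0)\,p+\frac{k_3H+k_2}{H'} .\tag{4.5}$$
3. *$f_{ppp}=0$, $\quad2I_u=pf_{pp}I_p$, $\quad I_p\,(I-pI_p)=0$.*

*Proof.* In the proof of Theorem 2 the first change can be taken to be $\tilde u=H(u)$, and the equation stays autonomous. That proof then gives $a=k_1\tilde u+k_0$, with $c$ affine if $k_1=0$ and constant otherwise. This is (4.5). Conversely, (4.5) reduces to a linear equation or to (4.3). So the first two statements are equivalent.

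For $f=hp^2+h_1p+h_2$, with coefficients depending on $u$, one finds
$$I=2h_1'p+4(h_2'+hh_2).$$
Let $H''=hH'$ with $H'\ne0$. The second identity in statement 3 splits into $h_1''=hh_1'$ and $(h_2'+hh_2)'=0$. These mean $h_1=k_1H+k_0$ and $H'h_2=k_3H+k_2$. The third identity then reads $8k_1k_3H'=0$. $\Box$

The equations of Theorem 1 in [1] are those with $k_1=k_2=k_3=0$. All equations (4.5) are related to the heat equation $v_t=v_{xx}$. For $k_1=0$ the substitution is
$$H(u)=e^{k_3t}\,v(t,x+k_0t)+k_2\int_0^te^{k_3\tau}d\tau .$$
For $k_1\ne0$, with $\varepsilon=k_1k_2/2$, it is
$$\tfrac12\bigl(k_1H(u)+k_0\bigr)=\varepsilon t+\frac{v_x}{v}\,(t,x+\varepsilon t^2).$$

**Example 2.** For $f=f(u)$ we have $I=4f'$, and the criterion becomes $f''(u)=0$. Together with Corollary 1, this shows that the Fisher and Allen–Cahn equations are not linearizable in any dimension. The damped Burgers equation $u_t-u_{xx}=2uu_x-\gamma u$ has $I=4(p-\gamma)$. It satisfies the first two identities of Corollary 2, and fails the third unless $\gamma=0$.

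**Remark.** For $s=1$, substitutions of hodograph type give nothing more. Let (1.2) be written in variables $(t,\bar x)$, with total derivatives $\bar D_t,\bar D_a$. Suppose that $x=\chi$, $u=\phi$ maps its solutions to solutions of (1.1), where $\chi$ and $\phi$ depend on $t$, $\bar x$ and the jets of $v$. Assume that $\det(\bar D_a\chi^i)\ne0$, and that the variation of $u$ at fixed $x$,
$$\omega=d\phi-\sum_iu_{x_i}\,d\chi^i,$$
is nonzero.

This form satisfies the linearized equation. In the variables $(t,\bar x)$ that equation reads $\bar D_t\omega=\bar F\omega$, where the symbol of $\bar F$ is the inverse of the metric $\gamma_{ab}=\bar D_a\chi\cdot\bar D_b\chi$. The proof of Lemma 1 does not use the form of $F$, so (3.1) holds for $\bar F$. Comparing symbols gives $\gamma=\gamma^{(l)}$, so $\gamma$ depends only on $(t,\bar x)$.

Let $\Pi^c_{ab}(t,\bar x)$ be its Christoffel symbols. Then $\bar D_a\bar D_b\chi=\sum_c\Pi^c_{ab}\bar D_c\chi$. Applying $d$, we see that a nonzero operator annihilates each $d\chi^i$. Here $\Omega$ is freely generated by the $dv^b$, so $d\chi=0$. Thus $\chi=\chi(t,\bar x)$, and we are back in the setting of Section 2.

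## 5 Conclusions

For $n\ge2$, a system (1.1) admits a differential correspondence with a linear evolution system only if a point transformation linearizes it. For $n=s=1$, the forced Burgers equation is the single exception, up to point transformations and on an open dense set. For the family $u_t-u_{xx}=f(u,u_x)$, three identities of third order in $f$ decide linearizability by transformations of every order.

We have not classified systems with $n=1$ and $s\ge2$, where multicomponent analogues of the Burgers equation exist [14]. We also make no claim about transformations in which the new time depends on the solution, or about integral transforms that imply no differential relation between $u$ and $v$.
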